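\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand*{\abs}[1]{\lvert #1\rvert}
\newcommand*{\prob}[1]{\mathbb{P}(#1)}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\sB}{\mathsf B}
\newcommand{\sF}{\mathsf F}

\title{Sharp bounds on the number and average size of connected sets under degree constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of vertices is connected if it induces a connected subgraph. We settle two problems of Haslegrave about such sets. Writing $2c_d$ for the maximum growth rate of the number of connected sets of a $d$-regular graph, we prove that $1-c_d\sim\frac52\cdot\frac{2^{-d}}{d}$ as $d\to\infty$. We also prove that a non-trivial connected graph with $n$ vertices, $v_2$ of which have degree $2$, has average connected set size less than $(5n+v_2)/6$. This is asymptotically best possible for every value of $v_2/n$. In particular, the optimal bound on the connected set density of graphs with no vertex of degree $2$ is $5/6$; the previous bound was $0.95831$. Finally, we improve both the best known bounds on $c_3$, obtaining $0.9058<c_3\leq0.944$, and do the same for $c_4$.
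\end{abstract}

\section{Introduction}\label{intro}
How many connected induced subgraphs can a sparse graph have, and how large can they be on average? The first question governs the running time of several exact algorithms \cite{BHKK}. The second goes back to Jamison \cite{Jam83}, who studied it for trees and found that the average subtree can occupy almost all of a tree only if almost all vertices have degree $2$. When there are no such vertices, Vince and Wang \cite{VW10} showed that the proportion occupied is between $1/2$ and $3/4$. The extension to general graphs is due to Kroeker, Mol and Oellermann \cite{KMO18}.

Graphs are finite and simple unless we say otherwise. A \textit{connected set} of an $n$-vertex graph $G$ is a non-empty set $S$ of vertices for which $G[S]$ is connected. Following \cite{Has22}, we write $N(G)$ for the number of connected sets and $A(G)$ for their average order, and call $D(G)=A(G)/n$ the \textit{connected set density}. We put $c(G)=\frac12N(G)^{1/n}$, and let $c_d$ be the upper limit of $c(G)$ over connected $d$-regular graphs as their order tends to infinity.

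In response to a question of Vince \cite{Vin21}, Haslegrave \cite{Has22} proved that $0.813<c_3<0.9781$, and that $c_d$ is always less than $1$ but tends to $1$. He left the following open.
\begin{quest}[{\cite[Section 4]{Has22}}]\label{q:number}
Can the bounds on $c_3$ be improved? At what rate does $1-c_d$ tend to $0$?
\end{quest}
The strongest upper bounds we know of for small degrees, $c_3<0.9676$ and $c_4\leq0.9906$, were obtained by Kangas, Kaski, Korhonen and Koivisto \cite{KKKK} from Shearer's lemma and a computer search. The strongest lower bounds, approximately $0.896$ and $0.948$ respectively, are due to Cambie, Goedgebeur and Jooken \cite{CGJ}. (Both papers work with $2c_d$.) For large degrees, a result of Bj\"orklund, Husfeldt, Kaski and Koivisto \cite{BHKK} gives $1-c_d\geq(\frac12-o(1))2^{-d}/d$, while the construction in \cite{Has22} gives $1-c_d=O(1/d)$.

In Section \ref{sec:fixed} we prove explicit lower and upper bounds for every $d$, which give
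\[0.9058<c_3\leq0.944\qquad\text{and}\qquad0.9639<c_4<0.9815.\]
We do not determine $c_3$ exactly. The second part of Question \ref{q:number}, however, we answer in full: in Section \ref{sec:large} we show that
\[c_d=1-\Bigl(\frac52+o(1)\Bigr)\frac{2^{-d}}{d}.\]

Turning to the density, Haslegrave \cite{Has22} proved that $D(G)<0.95831$ for every non-trivial connected graph with no vertex of degree $2$. The best examples known were Vince's cubic necklaces \cite{Vin21}, whose density tends to $5/6$.
\begin{quest}[{\cite[Section 4]{Has22}}]\label{q:density}
What is the upper limit of $D(G)$ over cubic graphs? Is it the same for graphs of minimum degree $3$?
\end{quest}
In Section \ref{sec:density} we show that the limit is $5/6$ in both cases, and remains $5/6$ if vertices of degree $1$ are allowed. More generally, if $G$ has $v_2(G)$ vertices of degree $2$ then
\[D(G)<\frac56+\frac{v_2(G)}{6n},\]
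and this is asymptotically sharp whatever the proportion of such vertices. Chen and Ma \cite{CM26} have recently proved Vince's conjecture that minimum degree at least $3$ implies $D(G)>1/2$, so both extremes are now known for these graphs.

Throughout, $\Gamma(v)$ is the set of neighbours of $v$, and $\partial K$ is the set of vertices outside $K$ having a neighbour in $K$. The three main sections can be read independently.

\section{The number of connected sets for fixed degree}\label{sec:fixed}
We begin with the lower bound. The constructions in \cite{CGJ,Has22,KKKK} repeat a small graph along a path or cycle; we use random regular graphs instead. The following lemma allows us to count sets which are only nearly connected.

\begin{lem}\label{lem:repair}
Fix $d\geq3$ and $\beta>1$. Suppose that for infinitely many $n$ there is an $n$-vertex graph of maximum degree at most $d$ in which at least $\beta^{n-o(n)}$ sets induce at most $k(n)$ components, where $k(n)=o(n)$. Then $2c_d\geq\beta$.
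\end{lem}
\begin{proof}
Fix $\delta\in(0,1)$, and choose a set $R$ of $\lceil\delta n\rceil$ vertices uniformly at random. A component of order $j$ misses $R$ with probability at most $(1-\delta)^j$, and $j(1-\delta)^j\leq1/\delta$. By Markov's inequality and averaging, we may fix $R$ so that, for at least half of our sets, the components missing $R$ have total order at most $2k(n)/\delta$. Deleting these components is an $e^{o(n)}$-to-one operation. Hence there are at least $\beta^{n-o(n)}$ sets all of whose components meet $R$.

Give each $v\in R$ a new neighbour $v'$, by subdividing an edge at $v$ if there is one. Join the vertices $v'$ to distinct vertices of a new path of order $\abs R$. The maximum degree is still at most $d$, and each of our sets becomes connected when all the new vertices are added to it.

Next add edges, subject to the degree bound, for as long as possible. The vertices of degree less than $d$ now form a clique, so there are at most $d$ of them, and the graph can be extended to a $d$-regular graph using $O(1)$ further vertices. No connected set is lost. Some component therefore has at least $\beta^{n-o(n)}$ connected sets and at most $(1+2\delta)n+O(1)$ vertices. Thus $2c_d\geq\beta^{1/(1+2\delta)}$, and $\delta$ was arbitrary.
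\end{proof}

In the next proof we encode connectivity by messages passed along edges. The equations and the bound are the belief propagation equations and the Bethe formula for this encoding; see \cite{MM09} for the general method.

\begin{thm}\label{thm:random}
Let $d\geq3$, and suppose that $b,f>0$ satisfy
\begin{equation}\label{eq:bp}
f=\Bigl(\frac{1+f}{1+b}\Bigr)^{d-1}\qquad\text{and}\qquad b+f=\Bigl(\frac{1+b+f}{1+b}\Bigr)^{d-1}.
\end{equation}
Then $c_d\geq\frac12(1+b)^{d-1}Z^{1-d/2}$, where $Z=(1+b)^2+2bf$.
\end{thm}
\begin{proof}
Consider a vertex with $d$ labelled half-edges. A \textit{pattern} declares the vertex to be in or out, and specifies for each half-edge a symbol received and a symbol sent, both from $\{0,\sB,\sF\}$, subject to two rules.
\begin{itemize}
\item An out vertex receives no $\sF$, and sends $0$ on every half-edge.
\item An in vertex receives at least one $\sB$. Each of its half-edges sends $\sB$ if some other half-edge of the vertex receives $\sB$, and sends $\sF$ otherwise.
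\end{itemize}
Put $m(0)=1$, $m(\sB)=b$ and $m(\sF)=f$, and weight each pattern by the product of $m$ over the symbols received. By \eqref{eq:bp}, the patterns in which a given half-edge sends $x$ and receives $y$ have total weight $(1+b)^{d-1}m(x)m(y)$ if $xy\in\{00,0\sB,\sB0,\sB\sB,\sB\sF,\sF\sB\}$, and no other pair occurs. The total weight of all patterns is therefore $(1+b)^{d-1}Z$. Let $\pi$ be the distribution on patterns proportional to weight. On each half-edge it induces the symmetric distribution $\eta(x,y)=m(x)m(y)/Z$ on these six pairs. Writing $\operatorname{Ent}$ for entropy and $M=\sum\eta(x,y)\log m(y)$, we have
\[\operatorname{Ent}(\pi)=\log\bigl((1+b)^{d-1}Z\bigr)-dM\qquad\text{and}\qquad\operatorname{Ent}(\eta)=\log Z-2M.\]
Hence $\operatorname{Ent}(\pi)-\frac d2\operatorname{Ent}(\eta)=\log\beta$, where $\beta=(1+b)^{d-1}Z^{1-d/2}$.

Form a random $d$-regular multigraph $G$ on $n$ vertices by pairing the half-edges uniformly. A \textit{decoration} of $G$ is a choice of pattern at each vertex such that every half-edge receives what its partner sends. Suppose first that $\pi$ is rational and $n$ is suitably divisible. There are $e^{n\operatorname{Ent}(\pi)+o(n)}$ ways to assign patterns with frequencies $\pi$. By Stirling's formula, each is a decoration with probability
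\[e^{o(n)}(dn/e)^{-dn/2}\prod_{x,y}\bigl(\eta(x,y)dn/e\bigr)^{\eta(x,y)dn/2}=e^{-\frac{dn}2\operatorname{Ent}(\eta)+o(n)}.\]
In general, since symmetry of $\eta$ is a rational linear condition, we may approximate $\pi$ by rational distributions satisfying it. So, along some sequence of values of $n$, the expected number of decorations is at least $\beta^{n-o(n)}$.

Let $S$ be the set of in vertices of a decoration. Call a vertex of $S$ \textit{central} if it receives at least two $\sB$s. A central vertex sends only $\sB$, while any other vertex of $S$ sends $\sF$ exactly once, on the half-edge where it receives $\sB$. Orient each edge carrying $\sF$ away from the sender. The unoriented edges of $G[S]$ then form a multigraph of minimum degree at least $2$ on the central vertices. A component of $G[S]$ with no central vertex has all out-degrees equal to $1$, so it is unicyclic and has two possible orientations. In any other component the unoriented edges form the $2$-core, and all remaining edges point towards it. Thus every component contains a cycle, and a set with $k$ components arises from at most $3^k$ decorations.

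Fix $L$, and let $k=\lceil n/(2L)\rceil$. For large $n$ the expected number of collections of $k$ disjoint cycles of length at most $L$ is at most $(Ld^{2L})^k/k!=e^{-\omega(n)}$. Since $G$ always has $e^{O(n)}$ decorations, some outcome has at least $\beta^{n-o(n)}$ decorations and no such collection. For this outcome, each set $S$ arising from a decoration induces at most $2n/L$ components. Let $L\to\infty$ sufficiently slowly, pass to the underlying simple graphs, and apply Lemma \ref{lem:repair}.
\end{proof}

\begin{rem}
Equations \eqref{eq:bp} always have a positive solution. For $0<f<1/(d-2)$ there is a unique $b>0$ such that $t/(1+t)^{d-1}$ takes the same value at $t=f$ and $t=b+f$, and for this $b$ the two equations are equivalent. The left side of the second equation is the larger as $f\to0$, and the smaller as $f\to1/(d-2)$.
\end{rem}

For the upper bound we grow a connected set one vertex at a time. The underlying recurrence also appears in \cite{CM26,HasPath}. We analyse it using weights which depend on the degrees, in the spirit of the measure and conquer method \cite{FGK}.

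\begin{lem}\label{lem:weights}
Suppose that $2\leq a_0\leq\cdots\leq a_{d-1}$ and $b_0,\ldots,b_d\geq1$ satisfy
\begin{equation}\label{eq:weights}
a_{j-1}^k+b_{j-1}^k\leq a_kb_j^k\qquad\text{for all }1\leq j\leq d\text{ and }1\leq k\leq d-1.
\end{equation}
Then $2c_d\leq b_d$.
\end{lem}
\begin{proof}
Let $H$ have maximum degree at most $d$, and let $R$ be a set of vertices of degree at most $d-1$. Write $q(H,R)$ for the number of sets $S$, including $\varnothing$, such that every component of $H[S]$ meets $R$. We show by induction on $\abs H$ that
\[q(H,R)\leq\Phi:=\prod_{v\in R}a_{\deg v}\prod_{v\notin R}b_{\deg v}.\]
If $R=\varnothing$ then $q(H,R)=1$. Otherwise choose $v\in R$, of degree $k$. According to whether or not $v\in S$, we have
\[q(H,R)=q\bigl(H-v,(R\cup\Gamma(v))\setminus\{v\}\bigr)+q\bigl(H-v,R\setminus\{v\}\bigr).\]
If $k=0$ we are done since $a_0\geq2$. Otherwise, for a neighbour $u$ of $v$ of degree $j$, put $\alpha_u=a_{j-1}/b_j$ and $\beta_u=b_{j-1}/b_j$ if $u\notin R$, and $\alpha_u=\beta_u=a_{j-1}/a_j$ if $u\in R$. In both cases $\alpha_u^k+\beta_u^k\leq a_k$. The induction hypothesis and the AM--GM inequality give
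\[q(H,R)\leq\frac{\Phi}{a_k}\Bigl(\prod_u\alpha_u+\prod_u\beta_u\Bigr)\leq\frac{\Phi}{ka_k}\sum_u(\alpha_u^k+\beta_u^k)\leq\Phi.\]
In a $d$-regular graph $G$ of order $n$, each vertex $v$ therefore lies in $q(G-v,\Gamma(v))=O(b_d^n)$ connected sets.
\end{proof}

\begin{thm}\label{thm:explicit}
For every $d\geq3$ we have $c_d\leq(1-2^{-d}+2^{1-2d})^{1/(d-1)}$. Moreover, $c_3\leq0.944$.
\end{thm}
\begin{proof}
Take $a_j=2$ and $b_j^{d-1}=2^{d-1}-(2^{d-1}-1)2^{-j}$. Then $b_0=1$, and $b_j$ is the power mean of order $d-1$ of $2$ and $b_{j-1}$, so \eqref{eq:weights} follows from the power mean inequality. For $d=3$, the six inequalities \eqref{eq:weights} also hold with $(a_0,a_1,a_2)=(2,\,2.103,\,2.25)$ and $(b_0,b_1,b_2,b_3)=(1,\,1.491,\,1.719,\,1.888)$.
\end{proof}

For $d=3$, equations \eqref{eq:bp} hold when $f(b+f)=1$ and $y=1+b=2.06545\ldots$ is the positive root of $y^4-5y^2+2y-1$. Hence
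\begin{equation}\label{eq:cubic}
c_3\geq\frac{y^2}{2\sqrt{y^3-y^2+1}}\approx0.90581.
\end{equation}
For $d=4$ they have a solution with $b\approx1.09767$ and $f\approx0.17637$. Together with Theorem \ref{thm:explicit}, this gives the following.
\begin{cor}
We have $0.9058<c_3\leq0.944$ and $0.9639<c_4<0.9815$.
\end{cor}

\section{The number of connected sets for large degree}\label{sec:large}
Theorem \ref{thm:explicit} shows that $1-c_d\geq(1-o(1))2^{-d}/d$. In this section we show that the order of magnitude is correct, and find the constant.

Let $S$ be a uniformly random subset of $V(G)$, so that $c(G)^n=\prob{S\text{ connected}}$. Asymptotic notation now refers to $d\to\infty$, uniformly in $G$. Two vertices are \textit{twins} if they have the same neighbourhood. We shall repeatedly use Harris's inequality \cite{Har60}: for events which are all increasing, or all decreasing, the probability of their intersection is at least the product of their probabilities.

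Each neighbourhood is missed by $S$ with probability $2^{-d}$, and this is likely to disconnect $S$. We therefore look for a graph with few distinct neighbourhoods and no other small separating sets.

\begin{prop}\label{prop:blowup}
We have $c_d\geq1-(\frac52+o(1))2^{-d}/d$.
\end{prop}
\begin{proof}
There are cubic Ramanujan graphs of arbitrarily large girth \cite{Mor94}, and by taking double covers we may assume they are bipartite. Let $H$ be one, with $h$ vertices, and properly colour its edges with colours $1,2,3$. Subdivide every edge once to obtain $H'$. Since subdivision preserves expansion up to a constant factor, there is an absolute constant $\eta>0$ such that $\abs{\partial K}\geq\eta\abs K$ for all $K\subseteq V(H')$ with $\abs K\leq\abs{H'}/2$.

Write $d=d_1+d_2+d_3$ with each $d_i\geq\lfloor d/3\rfloor$. Replace each vertex of $H'$ by an independent set, its \textit{class}, and each edge by a complete bipartite graph. The class of an original vertex has size $\lfloor d/2\rfloor$ or $\lceil d/2\rceil$ according to its side of $H$, and the class subdividing an edge of colour $i$ has size $d_i$. The resulting graph $G$ is $d$-regular, with $n=dh$ vertices and $5h/2$ classes.

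For a connected set $K$ of $H'$ with $\abs K\leq\abs{H'}/2$, let $w(K)$ be the total size of the classes in $\partial K$. Suppose that for every such $K$ the set $S$ meets a class in $\partial K$. Then the classes met by $S$ form a connected set of $H'$ of order at least $2$, so $S$ is connected. By Harris's inequality,
\[\prob{S\text{ connected}}\geq\prod_K\bigl(1-2^{-w(K)}\bigr).\]
If $\abs K=1$ then $w(K)=d$. We claim that otherwise $w(K)\geq7d/6-O(1)$. This is clear if $\abs{\partial K}\geq4$. If $\abs{\partial K}\leq3$ then $\abs K\leq3/\eta$, so, the girth being large, $\abs{\partial K}$ is two more than the number of original vertices in $K$. Thus $K$ has exactly one original vertex, and $\partial K$ consists of three vertices of which at least one is original. This proves the claim.

As also $w(K)\geq\eta\abs K\lfloor d/3\rfloor$, there is an absolute constant $\eta'>0$ such that $w(K)\geq1.1d+\eta'd\abs K$ whenever $\abs K\geq2$ and $d$ is large. There are at most $9^k\abs{H'}$ connected sets of order $k$ in $H'$, so $\sum_K2^{-w(K)}=(\frac52+o(1))2^{-d}h$. Since $h=n/d$, the result follows.
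\end{proof}

For the matching upper bound we must also deal with vertices which are almost twins. Let $G$ be $d$-regular. Define the \textit{cost} of an event $\cE$ to be $\kappa(\cE)=2^d\prob{\cE}$. For $C\subseteq V(G)$, let $\cI(C)$ be the event that $C$ contains an isolated vertex of $G[S]$, and write $\kappa(C)$ for its cost. We need three lemmas.

\begin{lem}\label{lem:sets}
If $M_0,\ldots,M_k$ are vertex sets of size at most $d$ whose union has size $d+j$, where $j\geq0$, then $S$ misses at least one of them with probability at least $(2-2^{-j})2^{-d}$.
\end{lem}
\begin{proof}
This is trivial if some set has size less than $d$, or if $k=0$. Otherwise we use induction on $k$. Let $U=M_0\cup\cdots\cup M_{k-1}$ and $i=\abs{M_k\setminus U}$. Then $\abs U=d+j-i$, and $U\setminus M_k$ has $j$ elements, at least $i$ of which lie in each earlier set. Fix $j-i$ of these elements. If $S$ contains them all, and also contains one of the other $i$, then $S$ meets every earlier set. So $S$ misses $M_k$ and no earlier set with probability at least $2^{-d}(2^{i-j}-2^{-j})$, which completes the induction.
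\end{proof}

\begin{lem}\label{lem:cost}
Let $C\subseteq V(G)$.
\begin{enumerate}
\item[(a)] We have $\kappa(C)\geq1-2^{-\abs C}$.
\item[(b)] If $C$ contains $m$ vertices, any two of which satisfy $\abs{\Gamma(y)\setminus\Gamma(z)}\geq j$, then $\kappa(C)\geq(2^{-j}+2/m)^{-1}$.
\item[(c)] Suppose that $a\in C$ has no neighbour in $C$ and has $t$ twins in $C$, itself included. Let $\cF(C,a)$ be the event that no edge of $G[S]$ has one end in $C$ and the other outside $\Gamma(a)$. Then $\prob{\cF(C,a)}\geq2-\kappa(C)-2^{-t}$.
\end{enumerate}
\end{lem}
\begin{proof}
For (a), order $C$. With probability at least $2^{-d-i}$, its $i$th vertex is the first one in $S$ and is isolated. These events are disjoint.

For (b), let $Y$ count those of the $m$ vertices which are isolated vertices of $G[S]$. Then $\mathbb EY=m2^{-d-1}$ and $\mathbb EY^2\leq m2^{-d-1}+m^22^{-d-j-2}$. Now use $\prob{Y>0}\geq(\mathbb EY)^2/\mathbb EY^2$.

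For (c), go through the vertices of $C$ which are not twins of $a$. Skip a vertex if it has a neighbour already revealed to be in $S$, and otherwise reveal whether it is in $S$. Let $Y$ and $R$ be the sets revealed to be in and out of $S$ respectively, and condition on this outcome. Note that $Y$ is independent. The sets $\Gamma(a)$ and $\Gamma(y)\setminus R$, for $y\in Y$, thus consist of unrevealed vertices. Let their union contain $j$ vertices outside $\Gamma(a)$; these include all the skipped vertices. If $S$ misses these $j$ vertices then $\cF(C,a)$ holds, so its conditional probability is at least $2^{-j}$. By Lemma \ref{lem:sets}, and averaging over outcomes, $S$ misses one of our sets with probability at least $(2-\prob{\cF(C,a)})2^{-d}$. When this happens $\cI(C)$ holds, unless $S$ misses both $\Gamma(a)$ and the $t$ twins, which has probability $2^{-d-t}$.
\end{proof}

From now on put $r=(\log d)^2$. Call a family of events $\cE_i$ \textit{separated} if the following hold.
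\begin{itemize}
\item Each $\cE_i$ has cost $\Omega(1)$ and is determined by $S\cap V_i$, where each $V_i$ meets at most $d^{O(1)}$ of the sets $V_j$.
\item Each $\cE_i$ comes with a list of at most $d^{O(1)}$ vertex sets, each of size at least $d-O(\log d)$, and implies that $S$ misses one of them.
\item Sets $X,X'$ from different lists satisfy $\abs{X\sd X'}>r/4$.
\end{itemize}

\begin{lem}\label{lem:suen}
The probability that no event of a separated family occurs is at most
\[\exp\Bigl(-(1-o(1))2^{-d}\sum_i\kappa(\cE_i)\Bigr).\]
\end{lem}
\begin{proof}
Write $i\sim j$ if $i\neq j$ and $V_i$ meets $V_j$. Janson's version of Suen's inequality \cite{Jan98} bounds the probability by $\exp(-\mu+\Delta e^{2\delta})$, where $\mu=\sum_i\prob{\cE_i}$, $\Delta=\sum_{\{i,j\}:i\sim j}\prob{\cE_i\cap\cE_j}$ and $\delta=\max_i\sum_{j\sim i}\prob{\cE_j}$. The lists show that $\prob{\cE_i}\leq d^{O(1)}2^{-d}$ and $\prob{\cE_i\cap\cE_j}\leq d^{O(1)}2^{-d-r/8}$ for $i\neq j$. Hence $\delta=o(1)$ and $\Delta=o(\mu)$.
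\end{proof}

In the graph of Proposition \ref{prop:blowup}, one end of each edge is adjacent to two classes and the other to three. We now show that, in a suitable sense, this total of five cannot be reduced.

\begin{thm}\label{thm:large}
We have $c_d=1-(\frac52+o(1))2^{-d}/d$.
\end{thm}
\begin{proof}
By Proposition \ref{prop:blowup} only the upper bound remains. Fix $\eps\in(0,1)$, on which implicit constants may depend, let $d$ be large, and let $G$ be $d$-regular with $n$ vertices. Let $p$ be the probability that $G[S]$ has no component of order at most $d^2+1$. For fixed $d$ the number of connected sets of that order is at most linear in $n$, so it is enough to prove that
\begin{equation}\label{eq:goal}
p\leq\exp\bigl(-(\tfrac52-\eps)2^{-d}n/d\bigr).
\end{equation}
We may assume that
\begin{equation}\label{eq:assume}
p\geq\exp\bigl(-\tfrac52\cdot2^{-d}n/d\bigr).
\end{equation}

\medskip\noindent\textit{Step 1: clusters and typical edges.}
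Call a vertex $u$ \textit{weak} if the event that some component of $G[S]$ lies entirely within distance $2$ of $u$ has cost at least $d^7$. These events are independent for vertices at pairwise distances greater than $6$, and a ball of radius $6$ has at most $2d^6$ vertices. So \eqref{eq:assume} implies that only $o(n)$ vertices are weak.

Put $\rho(x,y)=\abs{\Gamma(x)\sd\Gamma(y)}$. A \textit{cluster} is a component of the auxiliary graph on $V(G)$ in which $x$ and $y$ are joined when $\rho(x,y)\leq r$. A cluster is \textit{major} if it has at least $d^{0.9}$ vertices and $\rho$-diameter at most $\sqrt d$. For each $x$, at most $2d$ vertices $y$ satisfy $\rho(x,y)\leq d$, since each of them has at least $d/2$ neighbours in $\Gamma(x)$. In particular, major clusters have at most $2d$ vertices.

We claim that all but $o(n)$ vertices lie in major clusters. Let $P$ be a maximal set with all pairwise $\rho$-distances greater than $r$. The events $\cI(\{x\})$, for $x\in P$, are separated and have cost $1/2$, so Lemma \ref{lem:suen} and \eqref{eq:assume} give $\abs P=O(n/d)$. Every cluster meets $P$, so those of order less than $d^{0.9}$ cover $o(n)$ vertices. Suppose that $x$ lies in a cluster of diameter greater than $\sqrt d$. For each integer $0\leq i\leq\sqrt d/(8r)$, this cluster has a vertex whose $\rho$-distance from $x$ lies in $[4ir,4ir+r]$. These vertices are within $r$ of distinct members of $P$, so $\Omega(\sqrt d/r)$ members of $P$ are within $\rho$-distance $d$ of $x$. By double counting there are $O(\abs Pr\sqrt d)=o(n)$ such vertices $x$, proving the claim.

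Choose a representative $x_C$ in each cluster $C$ of order at most $2d$. Say that $w$ \textit{sees} $C$ if $w\in\Gamma(x_C)$, and let $\ell_0(w)$ be the sum of $\kappa(C)$ over the clusters seen by $w$.

Call $w$ \textit{solid} if its twin class has more than $r$ vertices. Every neighbourhood is a union of twin classes, and
\begin{equation}\label{eq:solid}
\text{two unions of twin classes $X,X'$ with $\abs{X\sd X'}\leq r$ contain the same solid vertices.}
\end{equation}
Consequently the neighbourhood of a solid vertex is a union of clusters, namely those it sees. In particular, a solid vertex has no neighbour in its own cluster.

Call an edge \textit{typical} if each of its ends $w$ has the following properties:
\begin{enumerate}
\item[(i)] $w$ is not weak;
\item[(ii)] the cluster of $w$ is major, and is seen by the other end;
\item[(iii)] at least $0.99d$ neighbours of $w$ lie in major clusters seen by $w$;
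\item[(iv)] $w$ is solid, or its cluster contains more than $r$ twin classes.
\end{enumerate}
If $w$ lies in a major cluster then all but $\sqrt d$ neighbours of $w$ see that cluster. So (ii) fails for $o(nd)$ edges, and it follows that (iii) fails for $o(n)$ vertices. Also, (iv) fails for at most $r^2$ vertices of each major cluster. Thus all but $o(nd)$ edges are typical.

Call a typical edge $uv$ \textit{deficient} if $\ell_0(u)+\ell_0(v)<5-\eps$. In the next two steps we fix a deficient edge $uv$. Recall from Lemma \ref{lem:cost}(a) that every major cluster has cost at least $1-o(1)$.

\medskip\noindent\textit{Step 2: each of $u$ and $v$ sees exactly two major clusters.}
Each sees at least one, and the two numbers sum to at most four. Suppose then, by symmetry, that $v$ sees only one, which must be the cluster of $u$. Let $W_0$ be the intersection of this cluster with $\Gamma(v)$, so that $u\in W_0$ and $\abs{W_0}\geq0.99d$. Intersect the major clusters seen by $u$ with $\Gamma(u)$, and let $W_1,\ldots,W_k$ be those intersections with at least $d^{0.9}$ vertices. Then $k\leq3$, and these sets cover at least $0.99d-o(d)$ neighbours of $u$. Put $W=W_0\cup\cdots\cup W_k$; this is a subset of $\Gamma(u)\cup\Gamma(v)$.

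Set $y_0=u$. For $i\geq1$, each vertex of $W_0$ is adjacent to all but $\sqrt d$ vertices of $W_i$, so some $y_i\in W_i$ is adjacent to all but $o(d)$ vertices of $W_0$. Hence each of $y_0,\ldots,y_k$ has at most $0.01d+o(d)$ neighbours outside $W$.

For each $i$, start with $U_i=\Gamma(y_i)$, and while some $y\in W_i$ has two neighbours outside $U_i$, add $\Gamma(y)$ to $U_i$. Deficiency implies $\kappa(W_i)\leq4-\eps/2$, so by Lemma \ref{lem:cost}(b) with $j=2$ this stops after $O(1)$ steps. Each step adds at most $\sqrt d$ vertices. Thus $U=\bigcup U_i$ satisfies $\abs{U\setminus W}\leq0.04d+o(d)$. At most $\abs W\leq2d$ edges join $W$ to vertices outside $U\cup W$, and none of them is incident with $u$. If $S$ contains $u$, misses $U\setminus W$ and spans none of these edges, then $G[S]$ has a component inside $W$. By Harris's inequality this has probability at least
\[2^{-0.04d-o(d)}(3/4)^{2d}>2^{-0.9d}.\]
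So $u$ is weak, a contradiction.

\medskip\noindent\textit{Step 3: an event which makes up the deficit.}
Let the major clusters seen by $u$ be $C_0$ and $C_2$, and those seen by $v$ be $C_1$ and $C_3$, where $u\in C_1$ and $v\in C_2$. By symmetry we may assume $\abs{C_2}\leq\abs{C_1}$. Deficiency implies $\kappa(C_i)\leq2-\eps/2$, so by Lemma \ref{lem:cost}(b) with $j=1$ each $C_i$ consists of $O(1)$ twin classes. Hence $u$ and $v$ are solid, by (iv), and $C_0$ contains a solid vertex $a$. We therefore have partitions
\[\Gamma(u)=C_0\cup C_2\cup Q_u\qquad\text{and}\qquad\Gamma(v)=C_1\cup C_3\cup Q_v,\]
where $Q_u$ and $Q_v$ are unions of clusters. Since $a$ is solid and adjacent to $u$, we also have $C_1\subseteq\Gamma(a)$. Lemma \ref{lem:cost}(a) and the union bound give
\begin{equation}\label{eq:load}
\ell_0(u)\geq\kappa(C_0)+\kappa(C_2)+1-2^{-\abs{Q_u}},
\end{equation}
and similarly for $v$. By deficiency, $\abs{Q_u}$ and $\abs{Q_v}$ are $O(1)$. Define
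\[X=(\Gamma(a)\setminus C_1)\cup(\Gamma(u)\setminus C_0).\]
This is a union of twin classes which contains $C_2$ and is disjoint from $C_0\cup C_1$, and
\[\abs X\leq d-\abs{C_1}+\abs{C_2}+\abs{Q_u}\leq d+\abs{Q_u}.\]

Let $\cJ$ be the event that $S$ meets the twin class of $u$, that $S$ misses $X$, and that both $\cF(C_0,a)$ and $\cF(C_1,u)$ hold. It implies that $G[S]$ has a component inside $C_0\cup C_1$. The last three conditions are decreasing and do not involve the twin class of $u$, so
\[\kappa(\cJ)\geq(1-o(1))\,2^{d-\abs X}\,\prob{\cF(C_0,a)}\,\prob{\cF(C_1,u)}.\]
By Lemma \ref{lem:cost}(c) both probabilities are at least $\eps/3$. Thus $\kappa(\cJ)=\Omega(1)$ and, since $u$ is not weak, $\abs X\geq d-O(\log d)$. Using Lemma \ref{lem:cost}(c) again, with the inequality $xyz\geq x+y+z-2$ for $x,y,z\in[0,1]$, we get
\[\kappa(\cJ)\geq2^{-\abs{Q_u}}+2-\kappa(C_0)-\kappa(C_1)-o(1).\]
Together with \eqref{eq:load}, this gives
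\begin{equation}\label{eq:five}
\ell_0(u)+\kappa(C_1)+\kappa(C_3)+\kappa(\cJ)\geq3+\kappa(C_2)+\kappa(C_3)-o(1)\geq5-o(1).
\end{equation}

To avoid counting the same event twice, we also need that
\begin{equation}\label{eq:new}
\abs{X\sd\Gamma(x)}>r\qquad\text{for every }x\in C_1\cup C_3.
\end{equation}
For $x\in C_1$ this follows from \eqref{eq:solid}, as $a\in\Gamma(x)\setminus X$. Suppose that it fails for some $x\in C_3$, and put $W=C_0\cup C_1\cup C_2\cup C_3$. Each $C_i$ has $O(1)$ twin classes and diameter at most $\sqrt d$. So all but $O(\sqrt d)$ vertices of $\partial W$ lie in $\Gamma(a)\cup\Gamma(u)\cup\Gamma(v)\cup\Gamma(x)$, and all but $r+\abs{Q_v}$ vertices of this union lie in $W\cup X$. Hence
\[\abs{\partial W}\leq\abs{X\setminus C_2}+O(\sqrt d)\leq d-d^{0.9}/2.\]
This makes $u$ weak, a contradiction.

\medskip\noindent\textit{Step 4: combining the events.}
For each deficient edge $e$, write $X_e$, $\cJ_e$ and $v_e$ for the set $X$, the event $\cJ$ and the solid vertex $v\in X$ of Step 3. Go through the deficient edges in decreasing order of $\kappa(\cJ_e)$, selecting $e$ if $\abs{X_e\sd X_{e'}}>r/4$ for every previously selected $e'$. \textit{Attach} a selected edge $e$ to a cluster $C$ if $\abs{X_e\sd\Gamma(x)}\leq r/4$ for some $x\in C$. There is at most one such cluster, and by \eqref{eq:solid} it is contained in $\Gamma(v_e)$.

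We define a family of events, each with a list and a \textit{base}.
\begin{itemize}
\item For each cluster $C$ of order at most $2d$, take the union of $\cI(C)$ and the events $\cJ_e$ for edges $e$ attached to $C$. Its list consists of the corresponding sets $X_e$ and the sets $\Gamma(x)$ for $x\in C$. Its base is $\Gamma(x_C)$.
\item For each selected but unattached edge $e$, take $\cJ_e$, with list $\{X_e\}$ and base $X_e$.
\end{itemize}
Each event is determined by the vertices within distance $4$ of $C$ or $e$, and sets from different lists differ in more than $r/4$ vertices by construction. So the family is separated. Let $\ell(w)$ be the total cost of the events whose base contains $w$; clearly $\ell(w)\geq\ell_0(w)$.

Let $e=uv$ be deficient, labelled as in Step 3. There is a selected edge $e'$, possibly $e$ itself, with $\kappa(\cJ_{e'})\geq\kappa(\cJ_e)$ and $\abs{X_e\sd X_{e'}}\leq r/4$. By \eqref{eq:solid} we have $v\in X_{e'}$. If $e'$ is attached to a cluster $C$, then $\abs{X_e\sd\Gamma(x)}\leq r/2$ for some $x\in C$. In that case $v$ sees $C$, by \eqref{eq:solid}, and $C\neq C_1,C_3$, by \eqref{eq:new}. So whether or not $e'$ is attached,
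\[\ell(v)\geq\kappa(C_1)+\kappa(C_3)+\kappa(\cJ_e).\]
By \eqref{eq:five}, every typical edge $uv$, deficient or not, now satisfies $\ell(u)+\ell(v)\geq5-\eps$. Summing over these edges gives $\sum_w\ell(w)\geq(5-\eps-o(1))n/2$. Every base has at most $d+O(1)$ vertices, so the family has total cost at least $(5-\eps-o(1))n/(2d)$. Each of its events gives $G[S]$ a component of order at most $2d$, and so Lemma \ref{lem:suen} yields \eqref{eq:goal}.
\end{proof}

\section{The maximum connected set density}\label{sec:density}
We now answer Question \ref{q:density}. The bound in \cite{Has22} is deduced from a lower bound on $N(G)$. We instead compare connected sets which differ in a single vertex, using an inequality about cut vertices.

For a non-trivial connected graph $H$, let $\nu(H)$ be the number of non-cut vertices, and let $k_2(H)$ and $k_3(H)$ be the numbers of cut vertices of degree exactly $2$ and at least $3$ respectively. Call an ordered pair $(t,u)$ of adjacent vertices \textit{critical} if $t$ is not a cut vertex of $H$, while $u$ has degree $3$ in $H$ and is a cut vertex of $H-t$. Let $p(H)$ be the number of critical pairs.

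\begin{lem}\label{lem:blocks}
Every non-trivial connected graph $H$ satisfies $k_3(H)+p(H)\leq4\nu(H)-6$.
\end{lem}
\begin{proof}
For a non-cut vertex $t$, let $e(t)$ be the number of its neighbours which are cut vertices of degree $3$, let $g(t)$ be the number of critical pairs with second entry $t$, and put $s(t)=4-e(t)-g(t)$. A critical pair $(t,u)$ is counted by $e(t)$ if $u$ is a cut vertex and by $g(u)$ otherwise, so $\sum_ts(t)\leq4\nu(H)-p(H)$. If $g(t)>0$ then $t$ has degree $3$, and $e(t)$ and $g(t)$ count disjoint sets of its neighbours. Thus
\begin{equation}\label{eq:s}
s(t)\geq1\quad\text{if }g(t)>0,\qquad\text{and}\qquad s(t)=4-e(t)\quad\text{if }g(t)=0.
\end{equation}

Consider the tree whose nodes are the blocks and cut vertices of $H$, and give each node a score. A cut vertex scores $-1$ if it lies in at least three blocks, and $0$ otherwise. For a block $B$ containing $j$ cut vertices, let $\sigma$ be the sum of $s(t)$ over its non-cut vertices. Then $B$ scores $\sigma$ if it is a single edge, and $\sigma-j$ otherwise. A cut vertex of degree at least $3$ lies either in three or more blocks or in a block which is not a single edge. Hence the total score is at most $4\nu(H)-p(H)-k_3(H)$.

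We show that each node of degree $j$ in the tree scores at least $3(2-j)$. These numbers sum to $6$, so this will prove the lemma. The claim is immediate for cut vertices. It holds for single edges since a leaf has $s(t)\geq3$. For any other block $B$ we must show that $\sigma\geq6-2j$. All neighbours of a non-cut vertex $t\in B$ lie in $B$, so $e(t)\leq j$.

Suppose first that $j\geq3$. A cut vertex of degree $3$ has at most two neighbours in $B$, so the values $e(t)$ in $B$ sum to at most $2j$. By \eqref{eq:s}, $\sigma$ is at least $0$, $4-j$ or $8-2j$ according as it has no negative term, one, or more than one. Each of these is at least $6-2j$.

Now suppose that $j\leq2$. There are $\abs B-j\geq3-j$ terms in $\sigma$, and each is at least $1$. If one of them has $g(t)=0$ then $\sigma\geq(4-j)+(2-j)=6-2j$. Otherwise every non-cut vertex of $B$ has degree $3$. Moreover $B\neq K_4$, since a non-cut vertex in a complete block has $g(t)=0$. This forces $\abs B\geq4$ if $j=2$, $\abs B\geq5$ if $j=1$, and $\abs B\geq6$ if $j=0$. In each case $\sigma\geq\abs B-j\geq6-2j$.
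\end{proof}

\begin{thm}\label{thm:density}
Every connected graph $G$ with $n\geq2$ vertices satisfies
\[A(G)<\frac{5n+v_2(G)}6.\]
In particular, $D(G)<5/6$ if $G$ has no vertex of degree $2$.
\end{thm}
\begin{proof}
Write $\sum$ for a sum over all connected sets $S$, and $\sum'$ for a sum over the $M\geq n-1$ connected sets with $\abs S\geq2$. We abbreviate $\nu(G[S])$ to $\nu(S)$, and so on.

Removing a non-cut vertex of $G[S]$ from $S$ produces a connected set together with a vertex outside it, and these determine $S$. Hence
\begin{equation}\label{eq:remove}
\sum\nolimits'\nu(S)\leq\sum(n-\abs S).
\end{equation}
Next, let $u$ be a cut vertex of degree $2$ in $G[S]$. Unless $u$ has degree $2$ in $G$, it has a neighbour $t\notin S$, and then $(t,u)$ is a critical pair of $G[S\cup\{t\}]$. The set $S\cup\{t\}$ and this pair determine $S$ and $u$, so
\begin{equation}\label{eq:add}
\sum\nolimits'k_2(S)\leq v_2(G)M+\sum\nolimits'p(S).
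\end{equation}
For $\abs S\geq2$ we have $\abs S=\nu(S)+k_2(S)+k_3(S)$. Applying \eqref{eq:add}, Lemma \ref{lem:blocks} and \eqref{eq:remove} in turn,
\begin{align*}
\sum\abs S&\leq n+v_2(G)M+\sum\nolimits'\bigl(\nu(S)+p(S)+k_3(S)\bigr)\\
&\leq n-6M+v_2(G)M+5\sum\nolimits'\nu(S)\\
&<v_2(G)N(G)+5\sum(n-\abs S).
\end{align*}
Dividing by $N(G)$ gives $6A(G)<5n+v_2(G)$.
\end{proof}

To see that this is sharp we subdivide the necklaces of Vince \cite{Vin21}, to whom the case $x=0$ below is due.

\begin{prop}\label{prop:necklace}
For every $x\in[0,1)$ there are connected graphs $G_m$ with $v_2(G_m)/\abs{G_m}\to x$ and $D(G_m)\to(5+x)/6$. For $x=0$ they may be taken to be cubic.
\end{prop}
\begin{proof}
A \textit{diamond} is $K_4$ with an edge deleted, and its \textit{tips} are the ends of that edge. Join $m$ diamonds cyclically, tip to tip, by $m$ further edges, giving a cubic graph. Subdivide these edges a total of $s=\lfloor4mx/(1-x)\rfloor$ times, as evenly as possible, and call the resulting paths \textit{links}. The links have bounded length, and the graph $G_m$ obtained has $4m+s$ vertices.

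A connected set \textit{crosses} a diamond if it contains both tips and at least one of the other two vertices. There are three ways to do this. They are interchangeable, and use $10/3$ vertices on average. The diamonds crossed by a connected set are consecutive, and the set contains all links between them with at most one exception. Its remaining vertices lie in a bounded number of adjoining links and diamonds. So $O(m3^i)$ connected sets cross exactly $i$ diamonds, whereas at least $3^m$ cross all of them. Almost all connected sets therefore cross $m-O(\log m)$ diamonds and contain $m-O(\log m)$ links. Hence $A(G_m)=10m/3+s-o(m)=(5\abs{G_m}+s)/6-o(m)$.
\end{proof}

\begin{cor}
The supremum and the upper limit of $D(G)$ both equal $5/6$ in each of the following classes of non-trivial connected graphs: cubic graphs, graphs of minimum degree at least $3$, and graphs with no vertex of degree $2$.
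\end{cor}

\section{Open problems}
The main remaining problem is the value of $c_3$. We conjecture that \eqref{eq:cubic} holds with equality. The corresponding statement for Theorem \ref{thm:random} should not be expected for large $d$, where our asymptotically optimal graphs rely on large twin classes. What is the least $d$ for which that theorem is not sharp?

For the density, it is natural to seek the analogue of Theorem \ref{thm:density} for each minimum degree $\delta\geq4$. Are necklaces made from copies of $K_{\delta+1}$, each with an edge deleted, asymptotically extremal? One could also ask how far $5/6$ can be lowered for $3$-connected graphs.

\end{document}
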